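\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[On the representation of separable $\mathcal{L}_\infty$-spaces]{On the Bourgain-Delbaen representation of separable $\mathcal{L}_\infty$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
S. A. Argyros, I. Gasparis and P. Motakis showed that, up to isomorphism, the Bourgain-Delbaen scheme produces all separable $\mathcal{L}_\infty$-spaces of infinite dimension. We give a short and self-contained proof of their theorem, with explicit constants. It uses neither the classification of the duals of these spaces nor local reflexivity.
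\end{abstract}

\subjclass[2020]{Primary 46B03, 46B07}
\keywords{Bourgain-Delbaen spaces, $\mathcal{L}_\infty$-spaces, extension operators}

\maketitle

\section{Introduction}
The $\mathcal{L}_\infty$-spaces of J. Lindenstrauss and A. Pe\l czy\'nski (\cite{LP}) are exhausted by uniform copies of the spaces $\ell_\infty^n$, but their definition does not say how one copy should sit inside another. In 1980 J. Bourgain and F. Delbaen (\cite{BD}) built examples in which the copies are the ranges of compatible extension operators into $\ell_\infty$. Their method lies behind many later constructions, such as those in \cite{AH} and \cite{FOS}. S. A. Argyros, I. Gasparis and P. Motakis isolated the general notion of a Bourgain-Delbaen space and showed that it accounts, up to isomorphism, for all separable $\mathcal{L}_\infty$-spaces of infinite dimension (\cite[Theorem 3.6]{AGM}).

Their proof, the only one known to us, relies on two substantial results. The first, due to D. R. Lewis and C. Stegall (\cite{LS}, \cite{S}), is that the dual of such a space $X$ is isomorphic to $\ell_1$ or to $\mathcal{M}[0,1]$. In each of the two cases one finds a norming and complemented copy of $\ell_1$ in $X^*$. The second is a lemma of W. B. Johnson, H. P. Rosenthal and M. Zippin (\cite[Lemma 4.3]{JRZ}), which rests on local reflexivity. It supplies projections on $X$ whose adjoints have ranges close to the initial segments of that copy of $\ell_1$.

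We prove the theorem directly from the definition of a $\mathcal{L}_\infty$-space. The only tools are the pigeonhole principle, compactness, the Hahn-Banach theorem and the Neumann series. Among the coordinate functionals of the local copies of $\ell_\infty^n$ we select an almost disjoint sequence. Adding a norming sequence to a large multiple of it gives an embedding of $X$ into $\ell_\infty$, together with uniformly bounded extension operators into the image. A one-line formula then makes these operators compatible.

Several of the ideas have earlier sources. The plan of embedding $X$ by means of the sum of a norming sequence and a disjoint one is from \cite[Lemmas 3.1 and 3.2]{AGM}, where the disjoint sequence consists of Dirac measures. Lemma \ref{selection} is a variant of Rosenthal's lemma on relatively disjoint measures (\cite{R}). Lemma \ref{almost extension} is a local form of the classical fact that $X^*$ contains a complemented copy of $\ell_1$ (\cite{LP}, \cite{LR}), and the passage to disjoint supports in its proof is of a kind familiar from \cite{KP} and \cite{D}. The formula in Lemma \ref{correction} is a version of the device of combining two operators $P$, $Q$ into $P+Q-QP$, as in \cite{JRZ}. No result of these papers is assumed below.

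\section{$\mathcal{L}_\infty$-spaces and extension operators}
This section contains the two definitions involved in the theorem, each followed by the form in which it will be used. Scalars are real; for the complex case see Remark \ref{complex}.

\begin{dfn}
Let $\la\geqslant 1$. A Banach space $X$ is a $\mathcal{L}_{\infty,\la}$-space if each of its finite dimensional subspaces lies in a finite dimensional subspace $F$ admitting an onto isomorphism $V:\ell_\infty^{\dim F}\rightarrow F$ with $\|V\|\|V^{-1}\|\leqslant\la$. It is a $\mathcal{L}_\infty$-space if this holds for some $\la$.
\end{dfn}

\begin{rmk}\label{coordinates}
Given such $F$ and $V$, normalize $V$ so that $\|V\|=1$. Let $(x_t)_{t\in T}$ be the image of the unit vector basis, and let $x_t^*\in X^*$ be Hahn-Banach extensions of its coordinate functionals. Then, for all scalars $(b_t)_{t\in T}$ and all $x^*\in X^*$,
\begin{equation}\label{basic}
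\|x_t^*\|\leqslant\la,\qquad
\Big\|\sum_{t\in T}b_tx_t\Big\|\leqslant\max_{t\in T}|b_t|,\qquad
\sum_{t\in T}|x^*(x_t)|\leqslant\|x^*\|.
\end{equation}
The third inequality follows from the second by a choice of signs.
\end{rmk}

The next definition is that of \cite[Section 2.1]{AGM}.

\begin{dfn}\label{bd}
Let $\Ga_0\subsetneq\Ga_1\subsetneq\cdots$ be non-empty finite sets with union $\Ga$, and write $r_q:\ell_\infty(\Ga)\rightarrow\ell_\infty(\Ga_q)$ for the restriction map. Suppose that $i_q:\ell_\infty(\Ga_q)\rightarrow\ell_\infty(\Ga)$, $q\geqslant0$, are uniformly bounded linear operators such that:
\begin{itemize}
\item[(i)] each $i_q$ is an extension operator, i.e. $r_qi_q$ is the identity, and
\item[(ii)] they are compatible, i.e. $i_qr_qi_p=i_p$ whenever $p<q$.
\end{itemize}
Put $d_\ga=i_q(e_\ga)$, where $q$ is least with $\ga\in\Ga_q$. The closed linear span $\mathfrak{X}_{(\Ga_q,i_q)_q}$ of $(d_\ga)_{\ga\in\Ga}$ is called a Bourgain-Delbaen space.
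\end{dfn}

\begin{rmk}\label{ranges}
The vectors $d_\ga$, $\ga\in\Ga_q$, belong to the range of $i_q$ by (ii). By (i), their restrictions to $\Ga_q$ form a triangular matrix with ones on the diagonal, so they are a basis of that range. Hence $\mathfrak{X}_{(\Ga_q,i_q)_q}$ is the closure of the union of the ranges of the operators $i_q$.
\end{rmk}

\section{Separable $\mathcal{L}_\infty$-spaces admit a Bourgain-Delbaen representation}
After a counting lemma, we construct operators that are approximate extensions, then exact ones, and finally compatible ones. Throughout the section, $X$ is a separable infinite dimensional $\mathcal{L}_{\infty,\la}$-space and $I$ denotes the identity of $\ell_\infty^n$.

\begin{lem}\label{selection}
Let $T$ be the union of pairwise disjoint finite sets $T_l$, $l\in\N$, with $\sup_l\#T_l=\infty$. Let $a:T\times T\rightarrow[0,\infty)$ and $K>0$ satisfy
\[
\sum_{t\in T_l}a(s,t)\leqslant K\quad\text{for all }s\in T\text{ and }l\in\N.
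\]
Then, given positive numbers $(\de_j)_j$, there is a sequence $(t_j)_j$ in $T$ with $a(t_k,t_j)<\de_j$ whenever $k\neq j$.
\end{lem}

\begin{proof}
Call $L\subset T$ large if $\sup_l\#(L\cap T_l)=\infty$. If a finite union of sets is large, then so is one of them. We choose large sets $T=L_0\supset L_1\supset\cdots$ and points $t_j\in L_{j-1}$ so that
\begin{equation}\label{step}
a(s,t_j)+\sum_{k<j}a(t_k,t_j)<\de_j\quad\text{for all }s\in L_j.
\end{equation}
Given $L_{j-1}$ and $t_1,\ldots,t_{j-1}$, pick $l$ so that $D=L_{j-1}\cap T_l$ has more than $jK/\de_j$ elements. For each $s\in L_{j-1}$, the numbers $a(s,t)+\sum_{k<j}a(t_k,t)$, $t\in D$, have sum at most $jK$, so one of them is less than $\de_j$. As $D$ is finite, a single $t_j\in D$ serves for all $s$ in a large set $L_j\subset L_{j-1}$. This completes the recursion.

For $k<j$ the conclusion follows from \eqref{step}, since $L_j$ is non-empty. For $k>j$ take $s=t_k\in L_{k-1}\subset L_j$ in \eqref{step}.
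\end{proof}

\begin{lem}\label{almost extension}
There are a $w^*$-convergent sequence $(g_k)_k$ in $X^*$ and operators $S_n:\ell_\infty^n\rightarrow X$, $n\in\N$, with $\|g_k\|\leqslant\la$, $\|S_n\|\leqslant\la$ and
\begin{equation}\label{quarter}
|g_k(S_nb)-b_k|\leqslant\tfrac14\|b\|\quad\text{for all }b\in\ell_\infty^n\text{ and }k\leqslant n.
\end{equation}
\end{lem}

\begin{proof}
Take a strictly increasing sequence $(F_m)_m$ of subspaces of $X$ as in Remark \ref{coordinates}. Index their systems $(x_t,x_t^*)_{t\in T_m}$ by pairwise disjoint sets and put $T=\cup_mT_m$. For $s,t\in T$, we measure the overlap of $x_s^*$ and $x_t$ in the coordinates of $F_m$ by
\[
a_m(s,t)=\sum_{u\in T_m}|x_s^*(x_u)|\,|x_u^*(x_t)|.
\]
Using \eqref{basic} twice, we obtain for all $s$, $l$ and $m$
\[
\sum_{t\in T_l}a_m(s,t)\leqslant\la\sum_{u\in T_m}|x_s^*(x_u)|\leqslant\la^2.
\]
Since $T\times T$ is countable, a subsequence of $(a_m)_m$ converges pointwise. Lemma \ref{selection} applies to its limit $a$, with $K=\la^2$ and $\de_j=2^{-j-3}$, and gives $(t_j)_j$ with
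\[
\sum_{j\neq k}a(t_k,t_j)<\tfrac18\quad\text{for all }k\in\N.
\]
This property passes to subsequences of $(t_j)_j$. As $X$ is separable, we may therefore assume that the functionals $g_k=x_{t_k}^*$ are $w^*$-convergent. Put $y_k=x_{t_k}$, so that $\|y_k\|\leqslant1$ and $g_k(y_k)=1$.

Fix $n$; from now on $j$ and $k$ range over $\{1,\ldots,n\}$. Choose $m$ so that $F_m$ contains $y_1,\ldots,y_n$ and $\sum_{j\neq k}a_m(t_k,t_j)<1/8$ for every $k$. We assign each coordinate of $F_m$ to a vector $y_j$ which is largest there. That is, we split $T_m$ into disjoint, possibly empty, sets $B_1,\ldots,B_n$ so that
\begin{equation}\label{largest}
|x_u^*(y_k)|\leqslant|x_u^*(y_j)|\quad\text{for all }u\in B_j\text{ and all }k.
\end{equation}
Define
\[
S_nb=\sum_{j}\sum_{u\in B_j}b_j\,x_u^*(y_j)\,x_u.
\]
By \eqref{basic}, $\|S_n\|\leqslant\la$. If we subtract $b_ky_k=\sum_{u\in T_m}b_kx_u^*(y_k)x_u$ from $S_nb$, the terms with $u\in B_k$ cancel. Applying $g_k$ and using \eqref{largest}, we get
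\begin{align*}
|g_k(S_nb)-b_k|
&=\Big|\sum_{j\neq k}\sum_{u\in B_j}\big(b_jx_u^*(y_j)-b_kx_u^*(y_k)\big)g_k(x_u)\Big|\\
&\leqslant2\|b\|\sum_{j\neq k}a_m(t_k,t_j)\leqslant\tfrac14\|b\|.\qedhere
\end{align*}
\end{proof}

For an operator $U:X\rightarrow\ell_\infty(\N)$, we write $U_n:X\rightarrow\ell_\infty^n$ for $U$ followed by the restriction to the first $n$ coordinates.

\begin{lem}\label{embedding}
There are operators $U:X\rightarrow\ell_\infty(\N)$ and $R_n:\ell_\infty^n\rightarrow X$, $n\in\N$, such that:
\begin{itemize}
\item[(i)] $\|x\|\leqslant\|Ux\|\leqslant5\la^2\|x\|$ for all $x\in X$, and
\item[(ii)] $U_nR_n=I$ and $\|R_n\|\leqslant1/2$ for all $n\in\N$.
\end{itemize}
\end{lem}

\begin{proof}
Let $(v_k)_k$ list a countable dense subset of the unit sphere of $X$, each element appearing infinitely often. Choose $h_k\in X^*$ with $\|h_k\|=h_k(v_k)=1$. Then $\limsup_kh_k(x)=\|x\|$ for every $x\in X$. With $g_k$ and $S_n$ from Lemma \ref{almost extension}, define
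\[
Ux=\big(4\la g_k(x)+h_k(x)\big)_{k\in\N}.
\]
We have $\|U\|\leqslant4\la^2+1\leqslant5\la^2$. For the lower estimate we may assume, replacing $x$ by $-x$ if necessary, that $\lim_kg_k(x)\geqslant0$. Then
\[
\|Ux\|\geqslant4\la\lim_kg_k(x)+\limsup_kh_k(x)\geqslant\|x\|.
\]

For (ii), put $W_n=(4\la)^{-1}S_n$, so that $\|W_n\|\leqslant1/4$. The $k$-th coordinate of $U_nW_nb$ is $g_k(S_nb)+h_k(W_nb)$, so \eqref{quarter} gives $\|U_nW_n-I\|\leqslant1/4+1/4$. Hence $U_nW_n$ has an inverse of norm at most $2$, and we take $R_n=W_n(U_nW_n)^{-1}$.
\end{proof}

\begin{lem}\label{correction}
Let $U$ be as in Lemma \ref{embedding} and let $E$ be a finite dimensional subspace of $X$. For every sufficiently large $n$ there is an operator $J:\ell_\infty^n\rightarrow X$ with $\|J\|\leqslant8\la^3$ such that:
\begin{itemize}
\item[(i)] $U_nJ=I$, and
\item[(ii)] $JU_nx=x$ for all $x\in E$.
\end{itemize}
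\end{lem}

\begin{proof}
Take $F\supset E$ and $(x_t,x_t^*)_{t\in T}$ as in Remark \ref{coordinates}. The norms $\|U_nx\|$ increase to $\|Ux\|\geqslant\|x\|$ and the unit sphere of $F$ is compact. Thus, for all large $n$, we have $\|U_nx\|\geqslant\|x\|/2$ for every $x\in F$. For such an $n$, the rule $U_nx\mapsto x_t^*(x)$, $x\in F$, defines a functional of norm at most $2\la$ on $U_n[F]$. Let $\varphi_t$ be a Hahn-Banach extension of it to $\ell_\infty^n$, and put $Ab=\sum_{t\in T}\varphi_t(b)x_t$. Then $AU_nx=x$ for $x\in F$, and $\|A\|\leqslant2\la$ by \eqref{basic}. Define
\[
J=A+R_n(I-U_nA).
\]
Now (i) follows from $U_nR_n=I$, and (ii) holds because $I-U_nA$ vanishes on $U_n[F]$. Finally, $\|J\|\leqslant2\la+\frac12(1+10\la^3)\leqslant8\la^3$.
\end{proof}

We can now deduce \cite[Theorem 3.6]{AGM}, in quantitative form.

\begin{thm}\label{main}
Let $\la\geqslant1$ and let $X$ be a separable $\mathcal{L}_{\infty,\la}$-space of infinite dimension. Then there is a Bourgain-Delbaen space $\mathfrak{X}_{(\Ga_q,i_q)_q}$, with $\sup_q\|i_q\|\leqslant40\la^5$, which is $5\la^2$-isomorphic to $X$.
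\end{thm}

\begin{proof}
Let $U$ be given by Lemma \ref{embedding} and let $(z_q)_{q\geqslant0}$ be dense in $X$. Choose positive integers $n_0<n_1<\cdots$ and operators $J_q:\ell_\infty^{n_q}\rightarrow X$ recursively, applying Lemma \ref{correction} at stage $q$ to the span of $z_q$ and the ranges of the $J_p$, $p<q$. Put
\[
\Ga_q=\{1,\ldots,n_q\}\quad\text{and}\quad i_q=UJ_q.
\]
Then $\Ga=\N$, $\|i_q\|\leqslant40\la^5$ and $r_qi_q=U_{n_q}J_q=I$. For $p<q$ the operator $J_qU_{n_q}$ is the identity on the range of $J_p$, so
\[
i_qr_qi_p=U(J_qU_{n_q})J_p=UJ_p=i_p.
\]
Thus $(\Ga_q,i_q)_q$ satisfies Definition \ref{bd}. The range of $i_q$ lies in the closed subspace $U[X]$ and contains $i_q(U_{n_q}z_q)=Uz_q$. By Remark \ref{ranges}, $\mathfrak{X}_{(\Ga_q,i_q)_q}=U[X]$, and Lemma \ref{embedding} (i) finishes the proof.
\end{proof}

\begin{rmk}\label{complex}
The theorem holds for complex scalars with the same constants. The only change is to take the real parts of $g_k(x)$ and $h_k(x)$ when proving the lower estimate in Lemma \ref{embedding} (i).
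\end{rmk}

\end{document}
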